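\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\mathfrak p}
\newcommand{\ia}{\mathfrak a}
\newcommand{\Nm}{\mathrm N}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{que}{Question}

\begin{document}

\begin{frontmatter}

\title{On multiplicatively closed Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Delone semigroup is a multiplicatively closed set $S\subset[1,\infty)$ whose gaps are bounded from above and away from zero. The classical examples consist of integers, or of the Pisot and Salem numbers of a real number field. Lagarias asked whether a Delone semigroup with unique factorization must consist of integers. We construct new Delone semigroups by cut and projection with a moving window, and show that every real number greater than one belongs to one of them. We prove that a Delone semigroup is contained in one of these if and only if some real power of it has bounded doubling on dyadic blocks. For all such semigroups we answer the question of Lagarias affirmatively. Without the doubling condition his question remains open.
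\end{abstract}

\end{frontmatter}

\section{Introduction}

In 1937, Beurling~\cite{Beurling} replaced the primes by an arbitrary sequence of real numbers tending to infinity and studied their products, now called generalized integers. Lagarias~\cite{LagBeurling} added a requirement borrowed from mathematical crystallography: the generalized integers, listed with multiplicity, should form a Delone set. They then form a multiplicative semigroup with unique factorization. He classified such semigroups inside $\N$. They are generated by all but finitely many primes together with finitely many composite numbers.

When unique factorization is not required, a second family of examples comes from the theory of quasicrystals. The Pisot and Salem numbers generating a real number field form, together with $1$, the positive part of a cut-and-project set. Multiplication by any of them is a self-similarity of this set, because the algebraic conjugates map the window into itself. Meyer~\cite{Meyer} proved a converse: if $\Lambda$ is a Meyer set and $\theta\Lambda\subset\Lambda$ with $\theta>1$, then $\theta$ is a Pisot or a Salem number; see also~\cite[Theorem~4.1]{LagGeom}. He also showed that these sets account, up to commensurability, for all infinite uniformly discrete approximate subrings of $\R$. Krupi\'nski and Machado~\cite{KM} recently extended this to semisimple real algebras. Meyer's two theorems assume that the whole set is almost closed under addition.

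Ruzsa~\cite{Ruzsa} studied generalized integers whose gaps are only bounded from below. He constructed such systems with at least $cx/\log x$ irrational generators up to $x$. He also proved that a non-integer cannot be adjoined to a set of primes whose complement has a convergent sum of reciprocals. He conjectured a positive answer to the following question of Lagarias.

\begin{que}\label{q1}
Is every Delone semigroup with unique factorization contained in $\N$?
\end{que}

Dropping unique factorization leads to a second question, which we have not seen stated in print.

\begin{que}\label{q2}
Is every Delone semigroup contained in $\N$ or in the Pisot--Salem semigroup of a number field? If not, describe those which have an additive structure.
\end{que}

We show that the classical list is far from complete. To every real number field $K$ and every weight $a$ on its places we attach a Delone semigroup $S(K,a)$ (Proposition~\ref{p:construction}). It arises by cut and projection with a window that changes its shape along the line while keeping the right volume. Every real number $\theta>1$ lies in such a semigroup, and some of them contain only transcendental numbers besides $1$ (Corollary~\ref{c:numbers} and Example~\ref{ex:transc}).

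Our main result is the converse (Theorem~\ref{t:main}). Suppose that for some real $\kappa\neq0$ the set $\{s^\kappa: s\in S,\ x\leq s\leq 2x\}$ has only $O(x)$ pairwise sums, for an unbounded set of values of $x$. Then $S$ is contained in some $S(K,a)$. This hypothesis is also necessary, and it involves no assumption of algebraicity or finite local complexity.

Consequently, we answer Question~\ref{q1} affirmatively for all semigroups satisfying this hypothesis (Theorem~\ref{t:free}). We do not know whether the hypothesis always holds, so Question~\ref{q1} is not settled in general. The relation to earlier results is discussed in Section~\ref{sec:comments}.

\section{Preliminaries}

We collect the facts from algebraic number theory and additive combinatorics that are used below.

Let $K\subset\R$ be a number field, and let $v_0$ be the place given by the inclusion. For a real or complex place $v$, let $\|z\|_v$ be the modulus, respectively the squared modulus, of the corresponding conjugate of $z$. For a finite place $v$ with prime ideal $\p$, put $q_v=\Nm\p$ and $\|z\|_v=q_v^{-\mathrm{ord}_\p z}$. The product formula $\prod_v\|z\|_v=1$ holds for $z\in K^*$, and
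\begin{equation}\label{eq:triangle}
\|z\pm z'\|_v\leq\epsilon_v\max\{\|z\|_v,\|z'\|_v\},
\end{equation}
where $\epsilon_v=4$ for archimedean $v$ and $\epsilon_v=1$ for finite $v$.

Denote by $\A$ the ring of adeles of $K$ and by $\mu$ its Haar measure. Multiplication by an idele $\xi$ multiplies $\mu$ by $\prod_v\|\xi_v\|_v$, so elements of $K^*$ preserve $\mu$. For a finite set $T$ of places containing the archimedean ones, let $J_T$ be the group of ideles with $\|\xi_v\|_v=1$ for all $v\notin T$. The following facts can be found in~\cite[Chapters II and XV]{CF}.

\begin{itemize}
\item[(N1)] The field $K$ is discrete in $\A$. There is $\omega\geq1$ such that $\A=K+\Omega$, where $\Omega$ is the compact set of adeles with $\|\xi_v\|_v\leq\omega$ for archimedean $v$ and $\|\xi_v\|_v\leq1$ for finite $v$.
\item[(N2)] There is a constant $C_K$ such that for every idele $\xi$ with $\prod_v\|\xi_v\|_v>C_K$, some $z\in K^*$ satisfies $\|z\|_v\leq\|\xi_v\|_v$ for all $v$.
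\item[(N3)] The group $J_TK^*$ is open and of finite index in the idele group. The map $z\mapsto(\log\|z\|_v)_{v\in T}$ sends the group $J_T\cap K^*$ of $T$-units, with finite kernel, onto a full lattice in the hyperplane $\sum_{v\in T}y_v=0$.
\item[(N4)] As $\sigma\to1^+$, we have $\sum_{\p\notin T}\Nm\p^{-\sigma}=\log\frac1{\sigma-1}+O(1)$. If $\psi$ is a non-trivial unitary idele class character unramified outside $T$, then its $L$-function is holomorphic at $1$. Hence $\sum_{\p\notin T}\mathrm{Re}\,\psi(\p)\,\Nm\p^{-\sigma}$ is bounded from above as $\sigma\to1^+$.
\end{itemize}

For a set $Y$ in an abelian group we write $\Sigma^kY=Y+\dots+Y$ with $k$ summands. The notation $zY$ always means a dilate. For finite non-empty sets $A,E,Y\subset\R$ we use the Pl\"unnecke--Ruzsa inequality and Ruzsa's covering lemma, see~\cite{TaoVu}.

\begin{itemize}
\item[(A1)] If $|A+A|\leq M|A|$, then $|\Sigma^kA-\Sigma^lA|\leq M^{k+l}|A|$.
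\item[(A2)] If $|Y+E|\leq L|E|$, then $Y$ lies in at most $L$ translates of $E-E$.
\end{itemize}

\section{Delone semigroups and weights}

\begin{definition}
A set $S=\{1=s_0<s_1<s_2<\cdots\}\subset\R$ closed under multiplication is a Delone semigroup if there are constants $0<r\leq R$ such that $r\leq s_{i+1}-s_i\leq R$ for all $i$. A semigroup is free if it has generators $g_1,g_2,\dots>1$ such that every element is a product of generators in exactly one way, up to order.
\end{definition}

An interval of length $\ell$ in $[1,\infty)$ contains between $\ell/R-1$ and $\ell/r+1$ points of a Delone semigroup. A closed interval of length $R$ contains at least one.

\begin{definition}\label{de:doubling}
Let $\kappa\neq0$ be real, and put
\[
A_x=\{s^\kappa: s\in S,\ x\leq s\leq2x\}.
\]
We say that $S$ has bounded doubling with exponent $\kappa$ if
\[
\liminf_{x\to\infty}\frac{|A_x+A_x|}{x}<\infty .
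\]
\end{definition}

If $\Lambda=S\cup(-S)$ is a Meyer set, then $A_x+A_x$ with $\kappa=1$ lies in the uniformly discrete set $\Lambda-\Lambda$. Thus both classical families have bounded doubling with exponent $1$.

\begin{definition}
A weight on a number field $K\subset\R$ is a family $a=(a_v)$ of real numbers indexed by the places of $K$, with only finitely many non-zero terms, such that
\[
\sum_va_v=1\qquad\text{and}\qquad\kappa:=a_{v_0}\neq0 .
\]
We call $\kappa$ the exponent of the weight, and we define
\[
S(K,a)=\{s\geq1: s^\kappa\in K\text{ and }\|s^\kappa\|_v\leq s^{a_v}\text{ for all }v\}.
\]
\end{definition}

The set $S(K,a)$ contains $1$ and is closed under multiplication. Let $T$ consist of the archimedean places and the places with $a_v\neq0$. The numbers $s^\kappa$ are $T$-integers, and the $T$-integers form a lattice in $\R\times\prod_{v\in T\setminus\{v_0\}}K_v$. The inequalities in the definition describe a window in the second factor. The window depends on the position $s$, unless $a_v=0$ for all $v\neq v_0$.

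\begin{example}
Let $a_{v_0}=1$ and $a_v=0$ otherwise. For $K=\Q$ we get $S(K,a)=\N$. For $K\neq\Q$ we get the algebraic integers $s\geq1$ in $K$ whose images under all other embeddings lie in the closed unit disc. This is the Pisot--Salem semigroup of $K$.
\end{example}

\begin{example}
Let $K=\Q$, $\kappa=1$, $a_2=\frac12$ and $a_3=-\frac12$. Then $S(K,a)$ consists of the numbers $s=3^jm/2^i$, with integers $m\geq1$ and $i,j\geq0$, such that $2^i\leq\sqrt s\leq3^j$. It begins with
\[
1,\ 3,\ \tfrac92,\ 6,\ \tfrac{15}2,\ 9,\ \tfrac{27}2,\ 18,\ \tfrac{81}4,\ \dots
\]
The denominators are unbounded. The growing powers of $3$ in the numerators keep the points apart.
\end{example}

\begin{example}\label{ex:transc}
Let $K=\Q$, $\kappa>1$ and $a_2=1-\kappa$. Then
\[
S(K,a)=\{m^{1/\kappa}: m\in\N,\ \text{the odd part of $m$ is at most }m^{1/\kappa}\}.
\]
If $\kappa$ is an algebraic irrational, then all elements other than $1$ are transcendental, by the Gelfond--Schneider theorem.
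\end{example}

\section{Construction of Delone semigroups}

\begin{prop}\label{p:construction}
For every number field $K\subset\R$ and every weight $a$, the set $S(K,a)$ is a Delone semigroup. With the exponent $\kappa=a_{v_0}$, it satisfies $|A_x+A_x|=O(x)$ for all $x\geq1$.
\end{prop}

\begin{proof}
Let $T$ be as above, $T'=T\setminus\{v_0\}$, and $c_0=2^{\max|a_v|}$. For $x\geq1$ and $c>0$ put
\[
W(x,c)=\{z\in K:\ \|z\|_v\leq cx^{a_v}\text{ for }v\in T',\ \ \|z\|_v\leq1\text{ for }v\notin T\}.
\]
We have $\sum_{v\in T'}a_v=1-\kappa$. The product formula and~\eqref{eq:triangle} therefore give
\begin{equation}\label{eq:liouville}
|z-z'|\geq(4c)^{-|T'|}x^{\kappa-1}\qquad\text{for distinct }z,z'\in W(x,c).
\end{equation}
By definition, $A_x\subset W(x,c_0)$. The mean value theorem gives
\begin{equation}\label{eq:mvt}
|t^\kappa-s^\kappa|\leq|\kappa|\,2^{|\kappa-1|}\,|t-s|\,x^{\kappa-1}\qquad\text{for }s,t\in[x,2x].
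\end{equation}

Let $s<t$ be elements of $S(K,a)$. If $t>2s$, then $t-s>1$. Otherwise~\eqref{eq:liouville} and~\eqref{eq:mvt} with $x=s$ bound $t-s$ from below by a positive constant. Thus the set is uniformly discrete.

The set $A_x+A_x$ lies in $W(x,4c_0)$ and in the interval $(0,2^{|\kappa|+1}x^\kappa]$. By~\eqref{eq:liouville} it has $O(x)$ elements.

It remains to bound the gaps from above. For a constant $C$, consider the conditions
\[
|\xi|\leq Cx^{\kappa-1},\qquad\|\xi\|_v\leq\frac{x^{a_v}}{\omega c_0}\quad(v\in T'),\qquad\|\xi\|_v\leq1\quad(v\notin T).
\]
The product of the right-hand sides is $C(\omega c_0)^{-|T'|}$, which does not depend on $x$. Rounding the bound at a finite place $v\in T'$ down to a power of $q_v$ loses a factor of at most $q_v$. By (N2), we can thus fix $C$ so that the conditions have a solution $\xi\in K^*$ for every $x\geq1$.

Multiplying the equality in (N1) by $\xi$ gives $\A=K+\xi\Omega$. Apply this to the adele with component $x^\kappa$ at $v_0$ and zero elsewhere. We obtain $z\in W(x,1/c_0)$ with
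\[
|z-x^\kappa|\leq C\omega x^{\kappa-1}.
\]
For large $x$, the number $z$ is positive and $s=z^{1/\kappa}=x+O(1)$. In particular $s\in[x/2,2x]$, so that $x^{a_v}/c_0\leq s^{a_v}$ for all $v\in T'$. Hence $s\in S(K,a)$, and every large $x$ is at a bounded distance from $S(K,a)$.
\end{proof}

\section{Answer to Question~\ref{q2}}

The examples above already show that the first part of Question~\ref{q2} has a negative answer. The second part is answered by the following theorem.

\begin{thm}\label{t:main}
Let $S$ be a Delone semigroup and let $\kappa\neq0$ be real. Then $S$ has bounded doubling with exponent $\kappa$ if and only if $S\subset S(K,a)$ for some number field $K\subset\R$ and some weight $a$ with exponent $\kappa$.
\end{thm}

Sufficiency is contained in Proposition~\ref{p:construction}. Necessity is proved in the next three subsections. We first find the field, then bound the heights of the elements, and finally read off the weight.

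Throughout the proof we fix an unbounded set $\X\subset[1,\infty)$ and a constant $M$ such that $|A_x+A_x|\leq M|A_x|$ for $x\in\X$. This is possible because $|A_x|$ has the order of $x$. We put $B_x=A_x-A_x$. By (A1), $|B_x|=O(x)$ for $x\in\X$.

\subsection{Auxiliary facts}

Call a family of sets $Y_x\subset\R$ \emph{small} if there is $N$ such that $Y_x$ lies in at most $N$ translates of $B_x$ for all sufficiently large $x\in\X$. The family $A_x$ is small with $N=1$.

\begin{lem}\label{l:small}
Finite unions, sums and differences of small families are small. If $x\in\X$ and $Y$ lies in $N$ translates of $B_x$, then
\[
|\Sigma^kY|\leq(k+1)^{N+M^5}|B_x|\qquad\text{for all }k\geq1.
\]
\end{lem}

\begin{proof}
By (A1), $|B_x+B_x+A_x|\leq M^5|A_x|$. By (A2), $B_x+B_x\subset F+B_x$ for a set $F$ with $|F|\leq M^5$. Since $B_x=-B_x$, this proves the first statement.

If $Y\subset F'+B_x$, then by induction $\Sigma^kY\subset\Sigma^kF'+\Sigma^{k-1}F+B_x$. It remains to note that a set with $n$ elements has at most $(k+1)^n$ sums of $k$ terms.
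\end{proof}

Let $G=\{t/s: s,t\in S\}$ and $G_\varepsilon=G\cap[e^{-\varepsilon},e^\varepsilon]$. For every $\varepsilon>0$, the set $G_\varepsilon$ generates the group $G$. Indeed, it contains $s_{i+1}/s_i$ for all large $i$. So the group it generates contains every quotient of two large elements of $S$, and any $s\in S$ equals $su/u$ with $u\in S$ large.

\begin{lem}\label{l:field}
The $\Q$-span of $\{g^\kappa: g\in G\}$ is a number field $K\subset\R$.
\end{lem}

\begin{proof}
Let $V_\varepsilon$ be the $\Q$-span of $\{g^\kappa: g\in G_\varepsilon\}$. Suppose that $h_1,\dots,h_d\in G_{1/5}$ and that $h_1^\kappa,\dots,h_d^\kappa$ are linearly independent over $\Q$. Write $h_i=t_i/s$ with $s,t_1,\dots,t_d\in S$. For a large $x\in\X$ there is $u\in S$ with $1.3x\leq su\leq1.6x$. Then $t_iu\in[x,2x]$ for all $i$, so $A_x$ contains $d$ linearly independent numbers. By Lemma~\ref{l:small},
\[
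\binom{k+d-1}{d-1}\leq|\Sigma^kA_x|\leq(k+1)^{1+M^5}|B_x|.
\]
Letting $k\to\infty$ with $x$ fixed, we get $d\leq2+M^5$.

Thus $V_{1/5}$ has finite dimension. Hence there are $\varepsilon_0>0$ and a space $K$ such that $V_\varepsilon=K$ for all $\varepsilon\leq\varepsilon_0$. We have $1\in K$ and
\[
K\cdot K=V_{\varepsilon_0/2}\cdot V_{\varepsilon_0/2}\subset V_{\varepsilon_0}=K .
\]
A finite-dimensional $\Q$-subalgebra of $\R$ is a field. Since $G_{\varepsilon_0}$ generates $G$, this field contains $g^\kappa$ for every $g\in G$.
\end{proof}

The next lemma uses a ring of multipliers, a standard device in sum-product theory, see for instance~\cite{TaoRings}.

\begin{lem}\label{l:tame}
If $z\in K$ and the family $Y_x$ is small, then the family $zY_x$ is small.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the set of real $z$ for which $zB_x$ is small. Multiplication by $z\in\mathcal R$ maps small families to small families. Together with Lemma~\ref{l:small}, this shows that $\mathcal R$ is a ring.

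For $q\in\N$, (A1) gives $|q^{-1}B_x+A_x|=|B_x+qA_x|\leq M^{q+2}|A_x|$. By (A2) we get $1/q\in\mathcal R$.

Now let $z=(t/s)^\kappa$, where $s,t\in S$ and $t/s\in G_{1/5}$. Put
\[
E_x=\{(su)^\kappa: u\in S,\ 1.3x\leq su\leq1.6x\}.
\]
Both $E_x$ and $zE_x$ are subsets of $A_x$, and $|A_x|=O(|E_x|)$ for large $x$. Therefore
\[
|zB_x+zE_x|=|B_x+E_x|\leq M^3|A_x|=O(|zE_x|).
\]
By (A2), the set $zB_x$ lies in a bounded number of translates of $zE_x-zE_x\subset B_x$. So $z\in\mathcal R$. These numbers $z$ span $K$ over $\Q$, and hence $K\subset\mathcal R$.
\end{proof}

\subsection{The height inequality}

For $t\in S$, $t>1$, and a place $v$ of $K$ define
\[
w_v(t)=\frac{\log\|t^\kappa\|_v}{\log t}.
\]
For a fixed $t$, only finitely many of these numbers are non-zero. They satisfy $\sum_vw_v(t)=0$ and $w_{v_0}(t)=\kappa$.

\begin{prop}\label{p:height}
For any $t_1,\dots,t_l\in S\setminus\{1\}$ we have
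\[
\sum_v\max_{1\leq j\leq l}w_v(t_j)\leq1 .
\]
\end{prop}

The idea is to expand the adeles of a large box in a positional system whose place values all lie in one block of $S$. Bounded doubling limits the number of such expansions, and so it limits the volume of the box. Related links between heights and numbers of sums appear in~\cite{BV} for digit expansions and in~\cite{KP,CL} for sums of dilates.

\begin{proof}
Put $L=\max\{R,t_1,\dots,t_l\}$ and let $x\in\X$ be large. Implied constants do not depend on $x$. Consider
\[
Y_x=\{s^\kappa: s\in S,\ x/L^2<s\leq x/L\}.
\]
For each such $s$, the interval $[x/s,2x/s]$ has length at least $R$. It therefore contains some $u\in S$, and $u\leq2L^2$. Thus $Y_x$ lies in the union of the finitely many sets $u^{-\kappa}A_x$ with $u\in S$, $u\leq2L^2$. By Lemma~\ref{l:tame}, the family $Y_x$ is small.

Let $m_j$ be the largest integer with $t_j^{m_j}\leq x/L$. For $0\leq i\leq m_j$, let $n\geq0$ be the largest integer with $t_j^it_1^n\leq x/L$, and put
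\[
b_{j,i}=(t_j^it_1^n)^\kappa .
\]
Since $t_1\leq L$, we have $b_{j,i}\in Y_x$. These numbers have three further properties.
\begin{itemize}
\item[(i)] The initial term $b=b_{j,0}$ does not depend on $j$.
\item[(ii)] The quotient $b_{j,i+1}/b_{j,i}$ equals $(t_jt_1^e)^\kappa$ for an integer $e$ such that $1/L<t_jt_1^e<L$. So all these quotients lie in a finite set $\Gamma\subset K^*$ independent of $x$.
\item[(iii)] The final term $c_j=b_{j,m_j}$ has $t_1^n<L$. Hence $\log\|c_j\|_v=w_v(t_j)\log x+O(1)$, and $\log\|c_j\|_v=w_v(t_j)=0$ outside a fixed finite set of places.
\end{itemize}

Let $D$ be the union of the sets $K\cap(\gamma\Omega-\Omega)$ over $\gamma\in\Gamma$. By (N1), the set $D$ is finite and $\gamma\Omega\subset D+\Omega$ for every $\gamma\in\Gamma$. Consequently,
\[
b_{j,i+1}\Omega\subset b_{j,i}D+b_{j,i}\Omega .
\]
Write $Z_x=\{dy: d\in D,\ y\in Y_x\}$. Iterating the inclusion, we get $c_j\Omega\subset\Sigma^{m_j}Z_x+b\Omega$. Summing over $j$ gives
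\begin{equation}\label{eq:cover}
c_1\Omega+\dots+c_l\Omega\subset\Sigma^kZ_x+b\,\Sigma^l\Omega,\qquad k=m_1+\dots+m_l=O(\log x).
\end{equation}

We compare the measures of the two sides. The family $Z_x$ is small by Lemma~\ref{l:tame}. By Lemma~\ref{l:small}, the set $\Sigma^kZ_x$ has at most $x(\log x)^{O(1)}$ elements. Multiplication by $b$ preserves $\mu$, and $\Sigma^l\Omega$ is a fixed compact set. So the right-hand side of~\eqref{eq:cover} has measure at most $x(\log x)^{O(1)}$.

For each place $v$, choose an index $j(v)$ maximizing $\|c_j\|_v$. Let $\xi$ be the idele with $\xi_v=c_{j(v)}$. Splitting the places according to the value of $j(v)$, we see that the left-hand side of~\eqref{eq:cover} contains $\xi\Omega$. Therefore
\[
\mu(\Omega)\prod_v\max_j\|c_j\|_v\leq x(\log x)^{O(1)}.
\]
Take logarithms, divide by $\log x$, and let $x\to\infty$ in $\X$. By (iii), this gives the statement.
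\end{proof}

\subsection{Necessary condition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $a_v=\sup\{w_v(t): t\in S,\ t>1\}$. Then $a_{v_0}=\kappa$, and $\|s^\kappa\|_v\leq s^{a_v}$ for all $s\in S$ and all $v$. We have to show that $a$ is a weight.

Fix $t_1\in S\setminus\{1\}$. Since $\sum_vw_v(t_1)=0$, Proposition~\ref{p:height} says that
\[
\sum_v\Bigl(\max_jw_v(t_j)-w_v(t_1)\Bigr)\leq1
\]
for any $t_2,\dots,t_l$. All terms are non-negative. On any finite set of places, we can choose the $t_j$ so that the maxima approach the suprema $a_v$. It follows that $\sum_v(a_v-w_v(t_1))\leq1$. Thus every $a_v$ is finite, $\sum_v|a_v|<\infty$, and $\sum_va_v\leq1$.

Now let $x\geq\max\{1,2R\}$ be any real number, not necessarily in $\X$. Choose $s<t$ in $S\cap[x,x+2R]$ and put $h=t^\kappa-s^\kappa\in K^*$. Let $a'_{v_0}=\kappa-1$, and $a'_v=a_v$ for $v\neq v_0$. By~\eqref{eq:mvt} and~\eqref{eq:triangle},
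\begin{equation}\label{eq:gap}
\log\|h\|_v\leq a'_v\log x+\delta_v\qquad\text{for all }v.
\end{equation}
Here $\delta_{v_0}\geq0$ is a constant, and $\delta_v=|a_v|\log2+\log\epsilon_v$ for $v\neq v_0$. The sum $\Delta=\sum_v\delta_v$ is finite and independent of $x$. Summing~\eqref{eq:gap} over $v$, we obtain
\[
0\leq\Bigl(\sum_va_v-1\Bigr)\log x+\Delta .
\]
As $x$ is arbitrarily large, $\sum_va_v=1$.

Hence $\sum_va'_v=0$, and the non-negative differences between the two sides of~\eqref{eq:gap} add up to $\Delta$. For every finite place $v$ this implies
\[
\bigl|\log\|h\|_v-a_v\log x\bigr|\leq\Delta .
\]
The number $\log\|h\|_v$ is an integer multiple of $\log q_v$. If $a_v\neq0$, we can choose $x$ so that $a_v\log x$ lies halfway between two consecutive multiples. This gives $\log q_v\leq2\Delta$, which holds for only finitely many places. So $a$ is a weight and $S\subset S(K,a)$.
\end{proof}

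\subsection{Consequences}

By Theorem~\ref{t:main} and Proposition~\ref{p:construction}, for every Delone semigroup and every exponent, the ratio $|A_x+A_x|/x$ either stays bounded or tends to infinity. We can also determine which numbers occur in Delone semigroups. By Meyer's theorem, only Pisot and Salem numbers, including the rational integers, occur when $S\cup(-S)$ is a Meyer set.

\begin{coro}\label{c:numbers}
Let $\theta>1$ be a real number.
\begin{itemize}
\item[(i)] There is a Delone semigroup containing $\theta$.
\item[(ii)] If $\theta$ is algebraic, this semigroup can be chosen inside $\Q(\theta)$.
\item[(iii)] It can be chosen to span a finitely generated additive group if and only if $\theta$ is an algebraic integer.
\end{itemize}
\end{coro}

\begin{proof}
For (i), take $K=\Q$, $\kappa=\log2/\log\theta$ and $a_2=1-\kappa$. Then $\theta^\kappa=2$ and $\|2\|_2=\theta^{-\kappa}\leq\theta^{a_2}$, so $\theta\in S(K,a)$.

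For (ii), take $K=\Q(\theta)$. The numbers $\log\|\theta\|_v/\log\theta$ add up to $0$. Increasing one of them by $1$, at a place $v_1\neq v_0$, we get a weight $a$ with exponent $1$ and $\theta\in S(K,a)$.

For (iii), if $\theta\in\N$ we take the semigroup $\N$. If $\theta$ is an irrational algebraic integer, we choose $v_1$ archimedean. Then $a_v\leq0$ at all finite places, so $S(K,a)$ lies in the ring of integers of $K$. Conversely, if the powers of $\theta$ lie in a finitely generated additive group, then $\theta$ is an algebraic integer.
\end{proof}

\section{Partial answer to Question~\ref{q1}}

\begin{thm}\label{t:free}
Let $S$ be a free Delone semigroup which has bounded doubling with some exponent. Then $S\subset\N$.
\end{thm}

By Theorem~\ref{t:main}, it suffices to study free subsemigroups of $S(K,a)$. We show that they are always too thin, except inside $\N$. The reason is that positive density would force almost every prime ideal to have a generator near a corner of the window, and a Hecke character rules this out.

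\begin{prop}\label{p:thin}
Let $a$ be a weight on $K$, and exclude the case where $K=\Q$ and $a_v=0$ for all finite $v$. Then there is $c<1$ such that every free subsemigroup $S\subset S(K,a)$ satisfies
\[
\sum_{s\in S}s^{-\sigma}=O\bigl((\sigma-1)^{-c}\bigr)\qquad\text{as }\sigma\to1^+ .
\]
\end{prop}

\begin{proof}
Let $T$ consist of the archimedean places and the places with $a_v\neq0$. By assumption, $T'=T\setminus\{v_0\}$ is non-empty. For an idele $\xi$ define $e(\xi)\in\R^{T'}$ by
\[
e_v(\xi)=\frac{a_v}{\kappa}\log\|\xi_{v_0}\|_{v_0}-\log\|\xi_v\|_v .
\]
For $z\in K^*$, let $\ia(z)$ be the part of the ideal $(z)$ supported outside $T$. If $z=s^\kappa$ with $s\in S(K,a)$, then $\ia(z)$ is integral and $e_v(z)\geq0$ for all $v\in T'$. The product formula gives
\begin{equation}\label{eq:loss}
\log s=\log\Nm\ia(z)+\sum_{v\in T'}e_v(z).
\end{equation}

We first construct a character. The linear map $y\mapsto(a_vy_{v_0}/\kappa-y_v)_{v\in T'}$ on $\R^T$ has kernel $\R a$. Since $\sum_va_v\neq0$, it maps the hyperplane $\sum_vy_v=0$ isomorphically onto $\R^{T'}$. By (N3), the image of the $T$-units under $e$ is a full lattice in $\R^{T'}$.

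The group $e(J_T)$ contains a line through the origin. Indeed, if $T'$ contains an archimedean place, we vary the component at that place. Otherwise $a_v\neq0$ for all $v\in T'$, and we vary the component at $v_0$. Choose a vector $m$ in the dual lattice which is not orthogonal to this line. Then
\[
\xi\mapsto\exp\bigl(2\pi i\langle m,e(\xi)\rangle\bigr)
\]
is a non-trivial continuous character of $J_T$, trivial on $J_T\cap K^*$. By (N3), it extends to a unitary idele class character $\psi$, which is unramified outside $T$. As $\psi$ is trivial on $K^*$, we have
\begin{equation}\label{eq:psi}
\psi(\p)=\exp\bigl(-2\pi i\langle m,e(z)\rangle\bigr)\qquad\text{whenever }z\in K^*\text{ and }\ia(z)=\p .
\end{equation}

Next we assign prime ideals to the generators $g_i$ of $S$. The numbers $z_i=g_i^\kappa$ are multiplicatively independent. Choose a maximal set $I$ of indices for which the ideals $\ia(z_i)$, $i\in I$, are multiplicatively independent. For each $j\notin I$, some non-zero power of $z_j$ times a product of powers of the $z_i$, $i\in I$, is a $T$-unit. These $T$-units are multiplicatively independent. By (N3), at most $|T|-1$ indices lie outside $I$.

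Any $n$ of the ideals $\ia(z_i)$, $i\in I$, have together at least $n$ prime factors, and each has finitely many. By Hall's theorem for families of finite sets~\cite{Hall}, there are distinct prime ideals $\p_i\mid\ia(z_i)$, $i\in I$. By~\eqref{eq:loss}, $g_i\geq\Nm\p_i$.

Put $\eta=\min\{\log2,\ 1/(6\|m\|_\infty)\}$, and let $P$ be the set of those $\p_i$ for which $g_i<e^\eta\Nm\p_i$. For $\p_i\in P$, equation~\eqref{eq:loss} forces $\ia(z_i)=\p_i$ and $\sum_ve_v(z_i)<\eta$. By~\eqref{eq:psi}, $\mathrm{Re}\,\psi(\p_i)\geq\frac12$. Denote
\[
U=\sum_{\p\notin T}\Nm\p^{-\sigma},\qquad U_P=\sum_{\p\in P}\Nm\p^{-\sigma}.
\]
By (N4), we have $\frac12U_P-(U-U_P)\leq O(1)$, that is, $U_P\leq\frac23U+O(1)$. Therefore
\[
\sum_ig_i^{-\sigma}\leq U_P+e^{-\eta}(U-U_P)+O(1)\leq c\log\frac1{\sigma-1}+O(1),
\]
where $c=\frac23+\frac13e^{-\eta}<1$.

Finally, $S$ is uniformly discrete by Proposition~\ref{p:construction}, so $\sum_ig_i^{-2}<\infty$. As $S$ is free, the Euler product gives
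\[
\log\sum_{s\in S}s^{-\sigma}=-\sum_i\log(1-g_i^{-\sigma})=\sum_ig_i^{-\sigma}+O(1).
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
By Theorem~\ref{t:main}, $S\subset S(K,a)$ for some $K$ and $a$. Since $s_i\leq1+iR$, we have
\[
\sum_{s\in S}s^{-\sigma}\geq\frac1{R(\sigma-1)} .
\]
By Proposition~\ref{p:thin}, this is possible only if $K=\Q$ and $a_v=0$ for all finite $v$. Then $\kappa=1$ and $S(K,a)=\N$.
\end{proof}

\section{Comments}\label{sec:comments}

We have determined the Delone semigroups with bounded doubling, and we have shown that the free ones among them consist of integers. We close by comparing these results with earlier ones.

In the theorems of Meyer~\cite{Meyer} and of Krupi\'nski and Machado~\cite{KM}, the additive hypothesis concerns the whole set, and the resulting window is fixed. Theorem~\ref{t:main} assumes additive structure only on a sequence of dyadic blocks, and only after a change of variable $s\mapsto s^\kappa$. The conclusion then has to allow moving windows, and Proposition~\ref{p:construction} shows that all of them occur.

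Every subsemigroup of $\N$ has bounded doubling with exponent $1$. So Theorem~\ref{t:free} extends the classification of Lagarias~\cite{LagBeurling} from semigroups of integers to all semigroups with bounded doubling, and no new example appears. A counterexample to Ruzsa's conjecture would have to satisfy $|A_x+A_x|/x\to\infty$ for every real $\kappa\neq0$.

The use of powers and of the product formula to keep generalized integers apart occurs in Ruzsa's examples~\cite{Ruzsa}, and two of them lie in our semigroups. For $c>1$, the system $\{n^c: n\in\N\}$ lies in $S(\Q,a)$ with $\kappa=1/c$ and $a_2=1-1/c$. The quadratic system of~\cite[Theorem~6]{Ruzsa} lies in $S(\Q(\sqrt2),a)$ with $a_v=\frac12$ at both real places. By Proposition~\ref{p:thin}, neither can be enlarged to a free Delone semigroup within these sets. His transcendental example, built from arguments of Gaussian primes, corresponds to an imaginary exponent and is not covered by our results.

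We do not know any Delone semigroup that fails to have bounded doubling with every exponent. By Theorem~\ref{t:main}, the absence of such examples would mean that every Delone semigroup is contained in some $S(K,a)$. By Theorem~\ref{t:free}, it would also settle Question~\ref{q1} in full.

\end{document}
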